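\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{thm}

\newcommand{\p}{{\mathbb P}}
\newcommand{\map}{\dashrightarrow}
\newcommand{\gr}{\operatorname{Gr}}
\newcommand{\cc}{{\mathcal C}}

\begin{document}

\title{Unirationality of Fano varieties of genus 5 and 6}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Intersections of three quadrics of dimension at least 3 and prime Fano threefolds of degree 10 have long been known to be unirational over $\mathbb C$; see \cite{beauville, ip}. The classical parametrizations start from auxiliary curves, such as lines, which need not exist over a nonclosed field. One would like a rational point to be enough \cite[Chap.~III]{ct}. It is enough for intersections of two quadrics \cite{ctssd} and for cubic hypersurfaces \cite{kol02}. For prime Fano threefolds in characteristic zero, \cite{kp1} proves this in genus 7, 9, 10 and 12, and \cite[App.~A]{ackm} in genus 8. Their higher dimensional analogs of genus 7 to 10 are treated in \cite{kp2}. In genus 5 and 6 we know of no earlier criterion, even over $\mathbb R$, and these are the cases considered here.

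Throughout, $k$ is a field of characteristic zero and $n\geq 3$. A \emph{variety of genus $5$} is a smooth complete intersection of three quadrics in $\p^{n+3}_k$. A \emph{variety of genus $6$}, or Gushel--Mukai variety, is a smooth $n$-dimensional intersection
$$
X=C\gr(2,V)\cap \p(W)\cap Q\subset \p(k\oplus\wedge^2V),
$$
where $\dim V=5$, $\dim W=n+5$, $C\gr$ is the cone over the Grassmannian and $Q$ is a quadric. Every prime Fano threefold of genus 5 or 6 over $k$ has this form; see \cite{ip} and \cite[\S 2]{dk}.

\begin{thm}\label{high.thm}
A variety of genus $5$ or $6$ and of dimension $n\geq 4$ is unirational over $k$ if and only if it has a $k$-point.
\end{thm}

The harder case is dimension 3.

\begin{thm}\label{three.thm}
Let $X$ be a threefold of genus $5$ or $6$. Consider the conditions:
\begin{enumerate}
\item $X$ is unirational over $k$.
\item $X(k)$ is Zariski dense.
\item $X(k)\neq\emptyset$.
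\end{enumerate}
Then $(1)$ and $(2)$ are equivalent. All three are equivalent if $X$ is general, that is, if its equations lie in a certain dense Zariski open set, defined over $\mathbb Q$, of the parameter space.
\end{thm}

\begin{cor}
\begin{enumerate}
\item Over $\mathbb R$, over a $p$-adic field, or over any large field of characteristic zero, every variety of genus $5$ or $6$ with a rational point is unirational.
\item A complex fourfold fibered over $\p^1$ in prime Fano threefolds of genus $5$ or $6$ is unirational.
\end{enumerate}
\end{cor}

Indeed, over a large field a smooth variety with a point has a dense set of points. In (2) the generic fiber has dense $\mathbb C(t)$-points by \cite{ghs} and \cite[IV.6.10]{kol96}.

\begin{say}[Special threefolds]{\ }

For every threefold $X$, the proof needs only one $k$-point outside an explicit proper closed subset. We do not settle the case of a special threefold all of whose $k$-points lie in that subset. Example (\ref{bad.exmp}) shows a point at which the construction fails.
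\end{say}

\begin{say}[Conventions and sources]\label{conv.say}{\ }

Let $H$ be the hyperplane class. In both genera $-K_X=(n-2)H$ and $\operatorname{Pic}X_{\bar k}=\mathbb ZH$. Hence
\begin{equation}\label{deg.eq}
\text{every divisor on $X_{\bar k}$ has degree divisible by $H^n\in\{8,10\}$.}
\end{equation}

Let $L$ be the function field of a unirational $k$-variety. If $G\subset X_L$ is unirational over $L$, then the closure of its image in $X$ is unirational over $k$. In particular we may replace $k$ by $L$ when proving that $X$ is unirational. So, as in \cite{kol02}, auxiliary data can be taken generic instead of being chosen over $k$.

The two fibrations below are classical. The use of a rational multisection of a genus 1 fibration to produce new points comes from \cite{ht, bt}, and the ramification test for infinite order in (\ref{good.prop}) is that of \cite{bt}.
\end{say}

\begin{say}[The construction in genus 5]\label{five.say}{\ }

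Let $x\in X(k)$. Choose coordinates $(u_0:u:v)$, with $u=(u_1,u_2,u_3)$ and $v=(v_1,\dots,v_n)$, such that $x=(1:0:0)$ and the embedded tangent space is $T_x=(u=0)$. The equations of $X$ become one vector equation
$$
u_0u+q(v)+2b(u,v)+g(u)=0,
$$
where $q,g$ are quadratic and $b$ is bilinear, all with values in $k^3$. We write $q(v,v')$ for the polarization of $q$. The lines on $X$ through $x$ correspond to the base points of $q:\p^{n-1}\map\p^2$. By (\ref{deg.eq}), $X\cap T_x$ has codimension at least 2 in $X$.

Let $f_x:X\setminus T_x\to \p^2$ be given by $u$. For a vector $a\neq 0$ let $F_a\subset \p^n$ be the set of points $(t:v)$ such that
$$
q(v)+2t\,b(a,v)+t^2g(a)=\mu a\quad\text{for some $\mu$.}
$$
This is an intersection of two quadrics, and
\begin{equation}\label{inv.eq}
(t:v)\mapsto(-\mu:t^2a:tv)
\end{equation}
identifies $F_a\setminus(t=0)$ with the fiber of $f_x$ over $a$.

Assume that $q$ is dominant. Let $e$ be the generic point of $\p^{n-1}$, and set $K=k(e)$ and $F=F_{q(e)}$. By generic smoothness, $F$ is smooth of dimension $n-2$ except possibly at the points $(0:z)$ with $q(z)=0$. These form a set of dimension at most $n-3$. So $F$ is a complete intersection, it has the smooth $K$-point $e=(0:e)$, and each of its components dominates $X$.

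Now let $n=3$. If $F$ is singular, its component through $e$ is a rational curve, so $X$ is unirational. Otherwise $F$ has genus 1. Let $H_F$ be its plane section class and define $p_j\in F(K)$ by
$$
p_j\sim e+j(4e-H_F)\qquad (j\in\mathbb Z).
$$
Thus $p_{-1}$ is the fourth point of $F$ on the osculating plane at $e$. If $t(p_j)\neq 0$, then $p_j$ sweeps out a unirational surface $S_j\subset X$, and $f_x:S_j\map\p^2$ has degree at most $\deg q\leq 4$.

Call a geometric point $x$ of the threefold $X$ \emph{good} if it lies on no line and $q$ has a ramification point $e_0$ at which the curve $F_{q(e_0)}$ is smooth. Suppose that $q$ has corank 1 at $e_0$. Then there is a covector $\xi\neq0$, unique up to a scalar, with $\xi\cdot q(e_0,-)=0$. By the Jacobian criterion, $F_{q(e_0)}$ is smooth at $e_0$ exactly when
\begin{equation}\label{good.eq}
\xi\cdot b(q(e_0),e_0)\neq 0.
\end{equation}
\end{say}

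\begin{say}[The construction in genus 6]\label{six.say}{\ }

Since $X$ misses the vertex of the cone, projection gives a finite morphism $\gamma:X\to\gr(2,V)$, written $y\mapsto U_y$. For a hyperplane $V_4\subset V$ let
$$
\Gamma(V_4)=\{y\in X: U_y\subset V_4\}.
$$
It is cut out by two quadrics in $\p(W\cap(k\oplus\wedge^2V_4))$, a linear space of dimension at least $n$. By (\ref{deg.eq}) this space is a $\p^n$ and $\Gamma(V_4)$ is a complete intersection in it.

For $x\in X(k)$ set $B_x=\{y: U_y\cap U_x\neq0\}$. This set is cut out of a cone of degree 3 by $Q$ and linear equations. Its components thus have degree at most 6, so it has codimension at least 2 by (\ref{deg.eq}). The morphism
$$
f_x:X\setminus B_x\to\p^2,\qquad y\mapsto U_x+U_y,
$$
has fibers $\Gamma\setminus B_x$, where $\Gamma$ runs through the $\Gamma(V_4)$ containing $x$. By (\ref{gamma.lem}), the generic such $\Gamma$ is geometrically integral and smooth at $x$. It meets $B_x$ in a hyperplane section.

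Now let $n=3$. The universal curve $\cc\to\p(V^*)=\p^4$ is a $\p^2$-bundle over $X$. Let $\cc^\circ$ be the open set of pairs $(y,\Gamma)$ with $\Gamma$ geometrically integral and smooth at $y$. It is a torsor under the relative $\operatorname{Pic}^0$ of the integral fibers, a smooth separated group scheme $J$. Multiplication by a nonzero integer is \'etale on $J$. Hence
$$
\alpha:\cc^\circ\to J,\qquad (y,\Gamma)\mapsto 4y-H|_\Gamma,
$$
is \'etale, and for every $r\geq1$
\begin{equation}\label{tors.eq}
\text{$Z_r:=(r\alpha=0)\subset\cc^\circ$ is closed and smooth of pure dimension 4.}
\end{equation}
For $(y,\Gamma)\in\cc^\circ$ we set $p_j=y+j\alpha(y,\Gamma)$, a smooth point of $\Gamma$.
\end{say}

\begin{say}[Proof of (\ref{high.thm})]{\ }

A unirational variety has $k$-points. Conversely, let $x\in X(k)$. If $n\geq5$, the generic hyperplane section through $x$ is a variety of the same genus, and it dominates $X$. So we may assume that $n=4$.

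We first note that $X$ is not covered by lines meeting a closed set of codimension at least 2. Indeed, the lines through a general point are free \cite[II.3.11]{kol96}. As $-K_X=2H$, they have trivial normal bundle, so the universal family of free lines is \'etale over $X$. The free lines meeting the given set therefore form a family of dimension at most 2.

In genus 6, apply (\ref{dp4.lem}) to the generic $\Gamma$ through $x$. If $\Gamma$ were a cone, its vertex would lie in $B_x$ by generic smoothness, and its rulings would cover $X$. So $\Gamma$ is unirational, and so is $X$.

In genus 5, suppose first that $q$ is dominant and apply (\ref{dp4.lem}) to $F$. If $F$ were a cone, its vertex would be a point $(0:z)$ with $q(z)=0$. On a general ruling both $t$ and $\mu$ vanish at the vertex. After cancelling $t$, formula (\ref{inv.eq}) maps this ruling onto a line of $X$ meeting $T_x$, and these lines would cover $X$. So $X$ is again unirational.

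If $q$ is not dominant, then by (\ref{dom.lem}) we may assume that $q_3=0$. The third equation of $X$ is then
$$
u_1l_1+u_2l_2+u_3l_3=0,
$$
where the $l_i$ are linear and only $l_3$ involves $u_0$. The vertex $\Lambda$ of this quadric is disjoint from the smooth variety $X$, so $\dim\Lambda\leq1$. Thus the six linear forms are independent and $\Lambda$ is a line. Projection from $\Lambda$ is a finite morphism $\delta$ from $X$ to the split quadric $\gr(2,4)$. The preimage of a plane is a complete intersection of two quadrics in $\p^4$.

Consider the linear spaces
$$
P_s=(u_3=u_1-sl_2=u_2+sl_1=0)\cong \p^4 .
$$
For generic $s$ the forms $u_1,u_2$ are independent on $P_s$. They are the linear terms at $x$ of the other two equations, so $X\cap P_s$ is smooth at $x$. By (\ref{dp4.lem}) it contains either a unirational surface or a line through $x$, defined over $k(s)$. Such a line moves with $s$, since a line contained in every $P_s$ lies in the plane $\langle x,\Lambda\rangle$ and so meets $\Lambda$. In either case, after replacing $k$ by $k(s)$ if necessary, $X$ contains a unirational surface $Y$.

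The surface $\delta(Y)$ meets every plane of one of the two families of planes on $\gr(2,4)$. The pairs consisting of a point $y\in Y$ and a plane of this family through $\delta(y)$ thus form a unirational variety dominating the family. Over its function field the preimage of the plane has a rational point, and it is smooth by Kleiman's transversality theorem. It is unirational by (\ref{dp4.lem}) and it dominates $X$.\qed
\end{say}

\begin{say}[Proof of (\ref{three.thm})]{\ }

The implications (1) $\Rightarrow$ (2) $\Rightarrow$ (3) are clear. Assume (2).

In genus 5, the good points contain a dense open set by (\ref{gengood.lem}), and one good $k$-point is enough by (\ref{good.prop}).

In genus 6, (\ref{tors.eq}) shows that for $x$ in a dense open subset of $X$, the generic $\Gamma$ through $x$ satisfies $12\alpha(x,\Gamma)\neq0$. Take such a $k$-point $x$. Then $p_0,\dots,p_4$ are distinct, and at most four of them lie on $B_x$. A point $p_j\notin B_x$ sweeps out a surface which $f_x$ maps birationally onto $\p^2$. Now (\ref{surf.prop}) applies.

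For general $X$, (3) $\Rightarrow$ (1) is proved in (\ref{gen5.prop}) and (\ref{gen6.prop}).\qed
\end{say}

It remains to prove the statements quoted above.

\begin{lem}\label{dp4.lem}
Let $F\subset\p^4$ be a complete intersection of two quadrics over a field $K$ of characteristic zero, with a smooth $K$-point. Let $G$ be the component through this point. Then either $G$ is unirational over $K$, or $G=F$ is a cone whose vertex is a $K$-point.
\end{lem}

Proof. A geometrically integral intersection of two quadrics in $\p^4$ which is not a cone and has a smooth $K$-point is unirational \cite[2.3]{ctssd}. If $F$ is geometrically integral and a cone, its vertex is a single point. If $F$ is not geometrically integral, then $G$ is a plane, a quadric, or a cubic surface spanning $\p^4$. Successive projections from smooth points show that $G$ is rational.\qed

\medskip

In genus 5, the pairs $(x,h)$ with $h$ a hyperplane containing $T_x$ form a variety $X\times\p^2$, where $\p^2$ is the net of quadrics. The map $\pi:(x,h)\mapsto h$ pulls $\mathcal O(1)$ back to $\mathcal O(1,1)$, so $\pi$ is finite.

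\begin{lem}\label{dom.lem}
If $q_1,q_2,q_3$ are linearly independent, then $q$ is dominant.
\end{lem}

Proof. Work over $\bar k$. Otherwise the image of $q$ is a curve of degree at least 2. The preimage of a general line is a quadric, so the curve is a conic and the fibers of $q$ are hyperplanes. One of them passes through a general point, so they form a pencil. Thus the $q_i$ are quadratic forms in two linear forms, and there is a $z\neq0$ with $q(z,-)=0$.

At the points $(1:0:\lambda z)\in X$ the differentials of the three equations involve only $du$. So the tangent space is constant along a line, contrary to the finiteness of $\pi$.\qed

\begin{prop}\label{good.prop}
A threefold of genus $5$ with a good $k$-point $x$ is unirational.
\end{prop}

Proof. As $x$ lies on no line, $q$ is finite of degree 4 and $F$ is smooth. We claim that $4e-H_F$ has infinite order. For this we may work over $\bar k$.

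The fiber product of $q$ with itself is Cohen--Macaulay and generically reduced, hence reduced. Since $q$ is not \'etale at $e_0$, some component other than the diagonal passes through $(e_0,e_0)$. Take a discrete valuation of its function field centered at this point. We get two distinct conjugates $e_1,e_2\in F$ of $e$ which specialize to the same smooth point of $F_{q(e_0)}$. By the N\'eron mapping property they have the same reduction in the N\'eron model of $(F,e_1)$. The kernel of reduction is torsion free in residue characteristic zero, so $4(e_1-e_2)$ has infinite order. This class is the difference of two conjugates of $4e-H_F$, and the claim follows.

The $p_j$ are therefore distinct. At most four of them have $t=0$, and a given surface of $X$ contains only finitely many. So there are infinitely many distinct surfaces $S_j$. By (\ref{gengood.lem}) one of them, say $Y$, has a good generic point $y$.

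Set $L=k(Y)$ and repeat the construction at $y\in X(L)$. This gives infinitely many distinct unirational surfaces $S'_j\subset X_L$. If one of them dominates $X$, we are done. If not, then $S'_j=(Y_j)_L$ for surfaces $Y_j\subset X$. Choose $Y_j\neq Y$, so that $y\notin Y_j$, and write $Y_j\sim mH$.

Set theoretically $X_L\cap T_y=\{y\}$. The closure of a general fiber of $f_y$ is thus a linear section of $X_L$, of degree 8, and it meets $Y_j$ only in the domain of $f_y$. So $f_y:S'_j\map\p^2$ has degree $8m$. But this degree is at most 4, a contradiction.\qed

\begin{lem}\label{gengood.lem}
On any threefold of genus $5$ the general point is good.
\end{lem}

Proof. Work over $\bar k$. Goodness is a constructible condition, and lines do not cover $X$ since $-K_X=H$. Suppose that the general point is not good.

Consider the pairs $(x,e)$ where $x$ lies on no line and $e$ is a ramification point of $q$. Take a component of this set which dominates $X$. Since $q$ is finite, it has corank 1 at a general such pair. We obtain a covector $\xi$ and a tangent hyperplane $h=\xi\cdot u$. Let $D\subset X\times\p^2$ be the closure of the set of these pairs $(x,h)$.

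Let $(x,h)\in D$ be general. In the local coordinates $v$ on $X$,
$$
h=h_2+h_3+\cdots,\qquad h_2=-\xi\cdot q(v),\quad h_3=2\xi\cdot b(q(v),v).
$$
Set $N=\ker h_2$. Either $N=\langle e\rangle$, in which case the fiber $D_x$ is a curve, or $\p(N)$ is a line of ramification points. In both cases $h_3|_N=0$, because (\ref{good.eq}) fails.

Pick $0\neq w\in N$ and a tangent vector $(w,h')$ to $D$ lying over it. Differentiating the tangency condition gives $h'(x)=0$ and $dh'=-2h_2(w,-)=0$. So $h'$ is also tangent at $x$. The corank of the Hessian is locally constant on $D$, and differentiating this condition gives
$$
h'_2|_N=-(\partial_wh_3)|_N=0 .
$$

If $\dim N=2$, then $h'$ is a multiple of $h$. Otherwise the conics $h_2$ and $h'_2$ would share a line, and $q$ would have a base point.

If $N=\langle e\rangle$, the equation $h'_2(e)=0$ defines a line in $\p^2$, as $q(e)\neq0$. The same computation with $w=0$ shows that this is the tangent line of $D_x$. Subtracting a tangent vector to $D_x$, we may take $h'=0$.

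In both cases $\pi|_D$ is not an immersion at a general point. This is impossible for a finite map in characteristic zero.\qed

\begin{lem}\label{gamma.lem}
Let $X$ have genus $6$. For every point $x\in X$, the general $\Gamma$ through $x$ is geometrically integral, smooth at $x$ and not contained in $B_x$.
\end{lem}

Proof. Work over $\bar k$ and set $U=U_x$. For $s\in(V/U)^*$, the scheme $\Gamma(\ker s)$ is smooth at $x$ if the linear map $w\mapsto s\circ d\gamma(w)\in U^*$ is onto. Suppose that this fails for every $s$.

A linear space of maps of rank at most 1 has a common kernel of codimension at most 1, or a common image of dimension at most 1. The first is impossible, since $d\gamma$ has rank at least $n-1\geq2$. In the second case there is a nonzero $p\in U$ killed by every $d\gamma(w)$. Then the embedded tangent space $T_x$ lies in $\p(k\oplus p\wedge V)\subset C\gr(2,V)$. So $T_x\cap Q$ lies in $X$, contradicting (\ref{deg.eq}).

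Next, $B_x$ has only finitely many components of dimension $n-2$. None of them lies in every $\Gamma$ through $x$, because the intersection of these $\Gamma$ is the finite set $\gamma^{-1}(U)$. Thus the generic $\Gamma$ is the closure of the generic fiber of $f_x$, and it is irreducible. It has the smooth rational point $x$, so it is geometrically irreducible. It is reduced since it is a generically reduced complete intersection.\qed

\begin{prop}\label{surf.prop}
A threefold of genus $6$ containing a unirational surface $Y$ is unirational.
\end{prop}

Proof. Let $\mathcal P\subset\cc$ be the $\p^2$-bundle over $Y$, and let $(y,\Gamma)$ be its generic point. Set $L=k(Y)$ and $K=k(\mathcal P)$. Since $Y$ is ample, $\mathcal P$ dominates $\p^4$. The curves of the family meeting a given curve of $X$ form a set of dimension at most 3. Hence
\begin{equation}\label{miss.eq}
\text{$\Gamma$ meets no $k$-subvariety of $X$ of dimension at most 1.}
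\end{equation}

The surface $Y$ is singular, because a smooth member of $|mH|$ has effective canonical class. Applying (\ref{gamma.lem}) at a singular point of $Y$, we see that $\mathcal P\cap\cc^\circ$ is singular. If this irreducible fourfold were contained in some $Z_r$, it would be a component of $Z_r$, hence smooth by (\ref{tors.eq}). Therefore $\alpha(y,\Gamma)$ has infinite order.

The points $p_j\in\Gamma(K)$ are thus distinct. Let $Y_j\subset X$ be the unirational subvariety swept out by $p_j$, and suppose that $Y_j\neq X$ for all $j$. By (\ref{miss.eq}) each $Y_j$ is a surface, and distinct ones have no common point on $\Gamma$. Each of them meets $\Gamma$ in a finite set, so there are infinitely many. As $\Gamma\cap B_y$ is finite, we can choose $j$ such that $Y_j$ is disjoint from it.

The closure of $p_j$ in $X_L$ is a surface mapped birationally onto $\p^2_L$ by $f_y$. It lies in the integral surface $(Y_j)_L$, so the two coincide. Thus $Y_j\cap\Gamma$ is a single reduced point. But $Y_j\sim mH$ gives $Y_j\cdot\Gamma=4m$, a contradiction.\qed

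\begin{prop}\label{gen5.prop}
A general threefold of genus $5$ with a $k$-point is unirational.
\end{prop}

Proof. We show that, for general $X$, the following hold over $\bar k$.
\begin{enumerate}
\item At every point, $q$ is dominant.
\item At every point where $F$ is smooth, $t(p_{-1})\neq0$.
\item The generic point of every unirational surface in $X$ is good.
\end{enumerate}
By (1), (2) and (\ref{five.say}), a $k$-point then gives either the unirationality of $X$ or a unirational surface $Y$. In the latter case we apply (\ref{good.prop}) over $k(Y)$, using (3).

In the coordinates of (\ref{five.say}) the triple $(q,b,g)$ is arbitrary. So a property of $(X,x)$ which holds in codimension $c$ among triples holds on a general $X$ along a set of dimension at most $3-c$.

Three conics are linearly dependent in codimension 4, so (1) follows from (\ref{dom.lem}).

For (2), let $e$ be a point where $q$ is \'etale and set $a=q(e)$. Then $I=q(e,-)$ is an isomorphism $\bar k^3/e\to \bar k^3/a$. Expand $F_a$ near $e$ as $v=e+tw_1+t^2w_2+t^3w_3+\cdots$, with the $w_i$ in a complement of $e$. Modulo $a$ we get
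$$
Iw_1=-b(a,e),\qquad 2Iw_2=-q(w_1)-2b(a,w_1)-g(a),\qquad w_3=Aw_2,
$$
where $A=-I^{-1}\bigl(q(w_1,-)+b(a,-)\bigr)$ does not involve $g$.

The osculating plane meets $(t=0)$ in the line $\langle e,w_2\rangle$. If $t(p_{-1})=0$, then either $p_{-1}=e$ and $w_2$ is an eigenvector of $A$, or this line contains one of the at most three other points of $F_a\cap(t=0)$. This alternative is a closed condition on $e$. Unless $A$ is a scalar, it confines $w_2$ to finitely many directions, and so imposes a nontrivial condition on $g(a)$.

The values of $g$ at four general points are independent. So if $(q,b)$ is such that $A$ is not a scalar for general $e$, the failure of (2) has codimension at least 4 in $g$. On the other hand, $A$ being a scalar imposes 3 conditions on $b(a,-)$. Using two independent values of $a$, this has codimension at least 6 in $b$. This proves (2).

For (3), the lines on a general $X$ form a smooth curve in $\gr(2,7)$, by Bertini's theorem. Its canonical class is $\mathcal O(2)$ by adjunction, so its components have genus at least 2. As $X$ contains no planes or quadrics, a surface swept out by lines is birationally ruled over one of these components. It is therefore not unirational.

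At a point on no line, take two distinct ramification points of $q$ of corank 1. The failure of (\ref{good.eq}) at both imposes two independent linear conditions on $b$. So the points which lie on no line and are not good form a set of dimension at most 1.\qed

\begin{prop}\label{gen6.prop}
A general threefold of genus $6$ with a $k$-point is unirational.
\end{prop}

Proof. Here $X=M\cap Q$, where $M\subset\gr(2,V)$ is the fourfold of 2-spaces isotropic for a general pencil of skew forms on $V$. The kernels of these forms trace out a conic $\kappa\subset\p(V)$. For $p\in\p(V)$ let $p^\perp$ be the orthogonal of $p$ for the whole pencil. The 2-spaces between $p$ and $p^\perp$ form a line $L_p\subset M$ if $p\notin\kappa$, and a plane $\Pi_p\subset M$ if $p\in\kappa$. Every line of $M$ through $x$ is an $L_p$, or lies in a $\Pi_p$, with $p\in \p(U_x)$.

We show that, for general $Q$, the following hold over $\bar k$.
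\begin{enumerate}
\item For every $x\in X$, the general $L_p$ through $x$ is not tangent to $X$ at $x$.
\item Outside a finite set $T\subset X$, no $\Pi_p$ is tangent to $X$.
\item For $x\notin T$, the generic $\Gamma$ through $x$ has $p_{-1}\notin B_x$.
\end{enumerate}
Given a $k$-point $x$, the second point of $L_p\cap Q$ is then a nonconstant point of $X$ over $k(\p(U_x))$. It is not in $T$, so (3) gives a unirational surface over this field, and (\ref{surf.prop}) concludes.

Set $U=U_x$. For $p\in U$, the line $p^\perp/U\subset V/U$ is the kernel of a $2\times3$ matrix linear in $p$. It traces out a rational normal curve $w(p)$ of degree $d\leq2$, with $d=2$ unless $\p(U)$ meets $\kappa$. If $d=0$, then $U+w$ is isotropic for the whole pencil, so it contains all the kernels and is the span of $\kappa$. Thus the points $x\in M$ with a given $d$ form a set of dimension at most $d+2$.

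The tangent vectors $(p\wedge-)\otimes w(p)$ of the $L_p$ span a space of dimension $d+2$. Tangency of all the $L_p$ at $x$ therefore imposes $d+3$ conditions on $Q$, counting $Q(x)=0$. This proves (1). The pairs $(x,\Pi_p)$ with $x\in\Pi_p$ form a threefold and tangency imposes 3 conditions, which gives (2).

Let $x\notin T$. By (1) and (2), only finitely many lines of $M$ are tangent to $X$ at $x$. For general $s\in(V/U)^*$, the curve $\Gamma_s=\Gamma(\ker s)$ lies on the quadric surface $\Sigma_s=M\cap\gr(2,\ker s)$, which is smooth at $x$. The tangent plane $(d_s=0)$ of $\Sigma_s$ at $x$ cuts out two lines, possibly equal, and neither is tangent to $X$. So $d_s$ vanishes to order exactly 2 on $\Gamma_s$ at $x$.

Note that $B_x\cap\Gamma_s$ lies on these two lines. If $p_{-1}\neq x$ were on one of them, the osculating plane of $\Gamma_s$ would be $(d_s=0)$, which has contact of order only 2. It remains to exclude that $p_{-1}=x$ for general $s$.

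There is a basis $h_1,h_2,h_3$ of $\wedge^2(V/U)^*$ with $h_i|_{\Sigma_s}=s_id_s$, where the $s_i$ are coordinates of $s$. Replace $Q$ by $Q+\sum h_im_i$, where the $m_i$ are linear forms vanishing at $x$. This changes neither the tangent space of $X$ nor the 2-jet of $\Gamma_s$. It changes the cubic term, along $\Gamma_s$, of the equation of the osculating plane by a nonzero multiple of
$$
\textstyle\sum_i s_i\,m_i(\tau_s),
$$
where $\tau_s$ is the tangent vector of $\Gamma_s$ at $x$.

The direction of $\tau_s$ is not constant, since $s\circ d\gamma(\tau_s)=0$ and $\gamma$ is an embedding. The products of the $s_i$ with the coordinates of $\tau_s$ thus span a space of functions of dimension at least $3+2-1=4$. So ``$p_{-1}=x$ for general $s$'' imposes at least 4 conditions on $Q$, in addition to $Q(x)=0$. As $\dim M=4$, this proves (3).\qed

\begin{exmp}
Let $X\subset\p^6_{\mathbb R}$ be a threefold of genus 5 with a real point, one of whose equations is $x_1^2+\cdots+x_6^2=x_0^2$. This quadric contains no real line, so the classical construction is not available over $\mathbb R$. By (\ref{three.thm}), $X$ is unirational over $\mathbb R$.
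\end{exmp}

\begin{exmp}\label{bad.exmp}
In (\ref{five.say}) take $n=3$, $b=0$ and $q,g$ general. Then $X$ is smooth and $x$ is an isolated fixed point of the involution $v\mapsto-v$. In the notation of (\ref{gen5.prop}) we have $w_1=w_3=0$. Hence $4e\sim H_F$ and $p_j=e$ for every $j$, so the construction produces no new point.

Such points resemble the generalized Eckardt points of del Pezzo surfaces of degree 2, which were left open in \cite{stva} and settled in \cite{gao}. We do not know whether these threefolds are always unirational over $k$.
\end{exmp}

\begin{thebibliography}{ACKM25}

\bibitem[ACKM25]{ackm} H.~Abban, I.~Cheltsov, T.~Kishimoto and F.~Mangolte, \emph{Smooth Fano 3-folds satisfying Condition (A)}, arXiv:2505.13684.

\bibitem[Bea77]{beauville} A.~Beauville, \emph{Vari\'et\'es de Prym et jacobiennes interm\'ediaires}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977).

\bibitem[BT99]{bt} F.~Bogomolov and Yu.~Tschinkel, \emph{On the density of rational points on elliptic fibrations}, J. Reine Angew. Math. 511 (1999).

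\bibitem[CT99]{ct} J.-L.~Colliot-Th\'el\`ene, \emph{Points rationnels sur les vari\'et\'es non de type g\'en\'eral}, course notes, Orsay/IHP, 1999.

\bibitem[CSS87]{ctssd} J.-L.~Colliot-Th\'el\`ene, J.-J.~Sansuc and P.~Swinnerton-Dyer, \emph{Intersections of two quadrics and Ch\^atelet surfaces I}, J. Reine Angew. Math. 373 (1987).

\bibitem[DK18]{dk} O.~Debarre and A.~Kuznetsov, \emph{Gushel--Mukai varieties: classification and birationalities}, Algebr. Geom. 5 (2018).

\bibitem[Gao26]{gao} R.~Gao, \emph{Generalized Iskovskikh surfaces and unirationality of del Pezzo surfaces of degree 2}, arXiv:2610.39284.

\bibitem[GHS03]{ghs} T.~Graber, J.~Harris and J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003).

\bibitem[HT00]{ht} J.~Harris and Yu.~Tschinkel, \emph{Rational points on quartics}, Duke Math. J. 104 (2000).

\bibitem[IP99]{ip} V.~Iskovskikh and Yu.~Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. 47, Springer, 1999.

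\bibitem[Kol96]{kol96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Kol02]{kol02} J.~Koll\'ar, \emph{Unirationality of cubic hypersurfaces}, J. Inst. Math. Jussieu 1 (2002).

\bibitem[KP19]{kp1} A.~Kuznetsov and Yu.~Prokhorov, \emph{Rationality of Fano threefolds over non-closed fields}, arXiv:1911.08949.

\bibitem[KP20]{kp2} A.~Kuznetsov and Yu.~Prokhorov, \emph{Rationality of Mukai varieties over non-closed fields}, arXiv:2003.10761.

\bibitem[STV14]{stva} C.~Salgado, D.~Testa and A.~V\'arilly-Alvarado, \emph{On the unirationality of del Pezzo surfaces of degree 2}, J. London Math. Soc. 90 (2014).

\end{thebibliography}

\end{document}
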